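\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Cb}{{\bf C}}
\newcommand{\Nb}{{\bf N}}
\newcommand{\Rb}{{\bf R}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\cf}{{\mathfrak c}}
\newcommand{\df}{{\mathfrak d}}

\begin{document}

\title[Pure states and masas]
      {Pure states on $\Bc(H)$ need not come from masas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in ZFC that if $\dim H \geq \beth_\omega$, then $\Bc(H)$ has a pure
state that is not pure on any masa, atomic or otherwise. For separable $H$
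we weaken the continuum hypothesis in the theorem of Akemann and Weaver to
$\df = \cf$, and we give a second sufficient condition which is compatible
with $\df < \cf$.
\end{abstract}

\maketitle

Let $H$ be an infinite-dimensional complex Hilbert space. By a {\it masa} we
mean a maximal abelian self-adjoint subalgebra of $\Bc(H)$, and we say that a
state {\it avoids} a masa if its restriction to that masa is not pure, or
equivalently, not multiplicative. Kadison and Singer \cite{KS} raised the
question, for separable $H$, of whether a pure state can avoid every masa.
Akemann and Weaver \cite{AW1} showed that under the continuum hypothesis it
can. This contradicts Anderson's conjecture \cite{A} that every pure state is
an ultrafilter limit of the vector states of some orthonormal basis.

Later work concentrated on Anderson's conjecture, which by the solution of the
Kadison-Singer problem \cite{MSS} says exactly that no pure state avoids all
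atomic masas. It was refuted under Martin's axiom, under
${\rm cov}({\rm meager}) = \cf$, and under other hypotheses (see \cite{W},
\cite[Section 12.5]{F} and \cite{S}), and finally in ZFC by Koszmider
\cite{Ko}. His theorem does not cover continuous masas, and he left open
whether the state he constructs can be pure on one of them. We will see in
Proposition \ref{FACE} that it can.

Here we treat all masas at once. We show that $\Bc(H)$ has a pure state which
avoids every masa in each of the following three cases.
\begin{enumerate}
\item The dominating number $\df$ equals $\cf = 2^{\aleph_0}$
(Theorem \ref{DOM}).
\item The null ideal has cofinality $\aleph_1$ and there is a P-point
(Theorem \ref{COF}).
\item $\dim H \geq \beth_\omega$, with no set-theoretic hypothesis
(Theorem \ref{ZFC}).
\end{enumerate}
The first hypothesis is strictly weaker than ${\rm cov}({\rm meager}) = \cf$,
and hence than Martin's axiom or the continuum hypothesis; for instance, it
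holds in the Laver, Mathias and Miller models. The second holds in the Sacks
model, where $\df < \cf$. (See \cite{Bl} for these facts.) As for the third
case, we know of no earlier proof in ZFC that some von Neumann algebra has a
pure state which is not pure on any of its masas. We have not been able to
settle the separable case in ZFC, and that problem remains open.

For a set $\Qc$ of projections, let $F(\Qc)$ be the set of states $f$ such
that $f(p) = 1$ for all $p \in \Qc$. Such a state satisfies $f(a) = f(pap)$
for all $p \in \Qc$ and $a \in \Bc(H)$. The set $F(\Qc)$ is a weak* compact
face of the state space, so it contains a pure state if it is nonempty. By
compactness, it is empty if and only if $\sum_{p \in B}(1-p)$ is invertible
for some finite $B \subseteq \Qc$.

By Maharam's theorem \cite{Ma}, every masa has, up to unitary equivalence, the
form
\begin{equation}\label{FORM}
\Mx = \bigoplus_i L^\infty(\{\pm 1\}^{\theta_i})
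\qquad \mbox{acting on} \qquad
H = \bigoplus_i L^2(\{\pm 1\}^{\theta_i}),
\end{equation}
where each $\theta_i$ is either $0$ or an infinite cardinal and the measures
are the usual product measures. A summand with $\theta_i = 0$ is spanned by a
unit vector $e_i$. We call these vectors the {\it atoms} of $\Mx$, and we
write $z$ for the projection onto their closed span. For an ordinal $\gamma$,
let $\sigma_\gamma \in \Mx$ be the $\gamma$th coordinate function on the
summands with $\gamma < \theta_i$, and zero on the others. If a state $f$ is
multiplicative on $\Mx$ and $f(z) = 0$, then $f(\sigma_j) = \pm 1$ for all
finite $j$, and the projections
\begin{equation}\label{QK}
q_k = \prod_{j<k} \frac{1 - z + f(\sigma_j)\sigma_j}{2} \in \Mx
\qquad (k \geq 1)
\end{equation}
satisfy $q_k \leq 1-z$, $q_k \downarrow 0$, and $f(q_k) = 1$.

We need three lemmas. The first is a finite-dimensional version of Koszmider's
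tensor product construction \cite{Ko}. Call a family of vectors $(y_i)$
{\it Bessel} if $\sum_i |\langle v, y_i\rangle|^2 \leq \|v\|^2$ for all $v$.
Orthonormal families are Bessel, and so is the image of a Bessel family under
a projection.

\begin{lemma}\label{LINK}
For each $n \geq 1$ there are a finite-dimensional Hilbert space $E_n$ and a
finite set $\Pc_n$ of projections on $E_n$, each of rank at least $n$, such
that
\begin{enumerate}
\item[(a)] any $n$ members of $\Pc_n$ have a common nonzero fixed vector;
\item[(b)] for every Bessel family $(y_i)$ in $E_n$ there is $p \in \Pc_n$
with $\|py_i\|^2 \leq 2^{-n}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon = 2^{-n}/n$ and $\Sigma_0 = \{\emptyset\}$. For
$m = 1, \ldots, n$ in turn, let $L = |\Sigma_{m-1}|$, choose $d$ so large that
$4\epsilon^{-1}d^{2L}e^{-\epsilon d/4} < 1$, and put
$$N_m = \{\pm d^{-1/2}\}^d \subseteq \Cb^d, \qquad
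G_m = \bigotimes_{s \in \Sigma_{m-1}} \Cb^d, \qquad
\Sigma_m = \Sigma_{m-1} \times N_m.$$
For $s \in \Sigma_{m-1}$ and $v \in N_m$, let $p_{s,v} \in \Bc(G_m)$ act as
the projection onto $\Cb v$ in the factor $s$ and as the identity in the other
factors. Let $E_n = G_1 \oplus \cdots \oplus G_n$, and let $\Pc_n$ consist of
the projections
$$p_x = \bigoplus_{m=1}^n p_{x|(m-1),\, x_m},
\qquad x = (x_1, \ldots, x_n) \in \Sigma_n,$$
where $x|m = (x_1, \ldots, x_m)$.

Given $x^1, \ldots, x^n \in \Sigma_n$, let $c_m$ be the number of distinct
sequences $x^j|m$. Since $1 = c_0 \leq \cdots \leq c_n \leq n$, we have
$c_m = c_{m-1}$ for some $m$, and then $x^j|(m-1)$ determines $x^j_m$. So
there is a nonzero elementary tensor in $G_m$ whose factor at $x^j|(m-1)$ is
$x^j_m$ for every $j$. This proves (a).

For (b) we choose $x_1, \ldots, x_n$ successively. Suppose that $s = x|(m-1)$
is known, and let $y_i'$ be the component of $y_i$ in $G_m$. We have
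$\|y_i'\| \leq 1$ and $\sum_i \|y_i'\|^2 \leq \dim G_m = d^L$, so at most
$d^L/\epsilon$ of these vectors satisfy $\|y_i'\|^2 > \epsilon$. Expand each
of those in an orthonormal basis of the tensor product of the factors other
than $s$. The coefficients form a set of at most $d^{2L}/\epsilon$ vectors
$w \in \Cb^d$. By Hoeffding's inequality, applied to the real and imaginary
parts, a random $v \in N_m$ satisfies
$|\langle w, v\rangle|^2 > \epsilon\|w\|^2$ with probability at most
$4e^{-\epsilon d/4}$. Hence some $v$ satisfies
$|\langle w, v\rangle|^2 \leq \epsilon\|w\|^2$ for all of these $w$, and then
$\|p_{s,v}y_i'\|^2 \leq \epsilon$ for all $i$. Take $x_m = v$. In the end
$\|p_xy_i\|^2 \leq n\epsilon = 2^{-n}$.
\end{proof}

The second lemma rests on two known results. One is the paving theorem of
Marcus, Spielman and Srivastava \cite{MSS}: for each $\epsilon > 0$ there is
an $N$ such that the index set of any self-adjoint matrix $a$ with zero
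diagonal can be partitioned into $N$ pieces whose diagonal blocks have norm at
most $\epsilon\|a\|$. By compactness this extends to bounded matrices over any
index set. The other is Lyapunov's theorem that a nonatomic measure with values
in a finite-dimensional space has convex range \cite[Theorem 5.5]{R}.

\begin{lemma}\label{KILL}
Let $f$ be a state which is multiplicative on a masa $\Mx$, and let
$p \in \Bc(H)$ be a projection with $f(p) = 1$.
\begin{enumerate}
\item[(a)] If $\|pe_i\|^2 \leq 1/2$ for every atom $e_i$, then $f(z) = 0$.
\item[(b)] Let $r_j \leq 1-z$ be mutually orthogonal projections in $\Mx$.
Suppose that every $r_jp$ has finite rank, or that the family is countable and
every $r_jp$ is compact. Then $f(\sum_j r_j) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Paving $zpz$ minus its diagonal, we write $z$ as a finite sum of
projections $q \in \Mx$ with $\|qpq\| \leq 3/4$. If $f(z) = 1$, then
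$f(q) = 1$ for one of them, and $1 = f(p) = f(qpq) \leq 3/4$, which is absurd.

(b) Suppose first that every $r_jp$ has finite rank. Apply Lyapunov's theorem
to the measures $s \mapsto \langle s\xi, \eta\rangle$, where $\xi$ and $\eta$
run through a basis of the range of $r_jp$. This gives a projection
$s_j \leq r_j$ in $\Mx$ with $p(s_j - r_j/2)p = 0$. In the second case, index
the family by $j \geq 1$ and choose finite rank projections $p_j \leq p$ with
$\|r_j(p - p_j)\| \leq 2^{-j-2}$. The same argument applied to $p_j$ gives
$s_j \leq r_j$ with $\|p(s_j - r_j/2)p\| \leq 2^{-j-2}$. In either case
$s = \sum s_j$ and $r = \sum r_j$ satisfy $\|p(s - r/2)p\| \leq 1/4$, so that
$|f(s) - f(r)/2| \leq 1/4$. Since $f(s), f(r) \in \{0,1\}$, we get $f(r) = 0$.
\end{proof}

The third lemma allows us to fix the dimension in each construction.

\begin{lemma}\label{UP}
Let $f$ be a pure state on $\Bc(H)$ which avoids every masa, and let
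$V: H \to H'$ be an isometry. Then $g(a) = f(V^*aV)$ is a pure state on
$\Bc(H')$ which avoids every masa.
\end{lemma}

\begin{proof}
The state $g$ is pure because $g(VV^*) = 1$ and $g$ is pure on the corner
determined by $VV^*$. Suppose that $\dim H' = \dim H$, and identify the two
spaces. Then $g$ is a vector state in the GNS representation of $f$. By
Kadison's transitivity theorem $g = f(u^* \cdot u)$ for some unitary $u$, so
$g$ avoids every masa.

In general, write a given masa $\Mx$ of $\Bc(H')$ in the form (\ref{FORM}).
Each vector involves only countably many summands and countably many
coordinates. So there are sets $I$ and $\Gamma$, of cardinality at most
$\dim H$, such that $VH$ lies in the space $H_1$ of functions which are
supported on the summands in $I$ and depend only on the coordinates in
$\Gamma$. Then $\dim H_1 = \dim H$. The elements of $\Mx$ with the same two
properties leave $H_1$ invariant and restrict to a masa of $\Bc(H_1)$. By the
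first case, $g$ is not multiplicative on them.
\end{proof}

Recall that $\df$ is the least size of a family of functions $\Nb \to \Nb$
such that every function is eventually dominated by one of them. The way we use
it below goes back to Ketonen's construction of P-points \cite{Ke}.

\begin{theo}\label{DOM}
If $\df = \cf$, then for every infinite-dimensional $H$ some pure state on
$\Bc(H)$ avoids every masa.
\end{theo}

\begin{proof}
By Lemma \ref{UP} we may take $H = \bigoplus_{n \geq 2} E_n$. Let $\Kc$ be the
set of all projections $\bigoplus_n p_n$ with $p_n \in \Pc_n$. It is compact in
the strong operator topology, and $F(\Kc)$ is nonempty by Lemma \ref{LINK}(a).
Given a masa, apply Lemma \ref{LINK}(b) for each $n$ to the components of its
atoms in $E_n$. This produces $P \in \Kc$ with
$\|Pe_i\|^2 \leq \sum_{n \geq 2} 2^{-n} = 1/2$ for every atom. So by Lemma
\ref{KILL}(a), any state in $F(\Kc)$ which is multiplicative on the masa
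satisfies $f(z) = 0$.

Each masa is generated by one operator, so we can list the masas as
$\Mx_\alpha$, $\alpha < \cf$. We will choose projections $b_\alpha$ so that the
faces $F_\alpha = F(\Kc \cup \{b_\beta : \beta < \alpha\})$ are nonempty and
every state in $F_{\alpha+1}$ avoids $\Mx_\alpha$. Compactness takes care of
limit stages, and any pure state in $F_\cf$ then proves the theorem.

If every state in $F_\alpha$ already avoids $\Mx_\alpha$, let $b_\alpha = 1$.
Otherwise choose $f \in F_\alpha$ which is multiplicative on $\Mx_\alpha$, and
define $q_k$ by (\ref{QK}). For each $k$ let $(\xi_{k,j})_{j \in \Nb}$ be dense
in the unit sphere of $q_kH$. Fix $k$ and a finite set
$B \subseteq \{b_\beta : \beta < \alpha\}$. For any $P_1, \ldots, P_k \in \Kc$,
the state $f$ vanishes on the sum of the operators $q_k(1-b)q_k$ over
$b \in B \cup \{P_1, \ldots, P_k\}$. This sum is therefore not invertible on
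$q_kH$, and there is a $j$ such that
\begin{equation}\label{NEAR}
\|b\xi_{k,j} - \xi_{k,j}\| < 1/k
\qquad \mbox{for all } b \in B \cup \{P_1, \ldots, P_k\}.
\end{equation}
For fixed $j$ this is an open condition on $(P_1, \ldots, P_k)$. Since $\Kc^k$
is compact, there is a number $g_B(k)$ such that we can always take
$j \leq g_B(k)$.

There are fewer than $\df$ sets $B$, so there is a function $g$ such that, for
every $B$, we have $g(k) \geq g_B(k)$ for infinitely many $k$. Let $b_\alpha$
be the projection onto the closed span of
$\{\xi_{k,j} : k \geq 1,\ j \leq g(k)\}$. By (\ref{NEAR}), any finitely many of
the projections defining $F_\alpha$ have approximate common fixed unit vectors
in the range of $b_\alpha$. Thus $F_{\alpha+1}$ is nonempty. On the other hand,
each $(q_k - q_{k+1})b_\alpha$ has finite rank, and
$b_\alpha \leq q_1 = \sum_k (q_k - q_{k+1})$. By Lemma \ref{KILL}(b), every
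state which takes the value $1$ on $b_\alpha$ avoids $\Mx_\alpha$.
\end{proof}

When $\df < \cf$ we can no longer deal with the masas one at a time. The next
argument handles continuum many of them at each step. It uses Bartoszy\'nski's
characterization of the cofinality ${\rm cof}(\Nc)$ of the null ideal
\cite[Section 5]{Bl}. If ${\rm cof}(\Nc) = \aleph_1$ and $\Tc_n$ ($n \geq 1$)
are countable sets, then there are sets $S_\alpha(n) \subseteq \Tc_n$
($\alpha < \omega_1$) of size at most $n$ such that every sequence
$\tau_n \in \Tc_n$ satisfies, for some $\alpha$, $\tau_n \in S_\alpha(n)$ for
almost all $n$. Here ``almost all'' means all but finitely many. A
{\it P-point} is a nonprincipal ultrafilter $\Uc$ on $\Nb$ such that, given
countably many sets in $\Uc$, some $X \in \Uc$ is almost contained in each of
them.

\begin{theo}\label{COF}
If ${\rm cof}(\Nc) = \aleph_1$ and there is a P-point, then for every
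infinite-dimensional $H$ some pure state on $\Bc(H)$ avoids every masa.
\end{theo}

\begin{proof}
We may take $H = \bigoplus_{n \geq 1} H_n$, where the finite dimensions of the
$H_n$ will be chosen recursively. Let $R_n$ be the projection onto
$H_1 \oplus \cdots \oplus H_n$, with $R_0 = 0$. An {\it $n$-task} is a pair
$(a,Y)$ consisting of a self-adjoint operator $a$ on $R_nH$ and a finite Bessel
family $Y$ in $H_n$. A subspace of $H_n$, with projection $p$, {\it solves} it
if
$$paR_{n-1} = 0, \qquad pap \in \Rb p, \qquad
\|py\|^2 \leq 2^{-n} \quad (y \in Y).$$
Subspaces of solutions are solutions.

Let $\phi_n(r) = {\rm rank}\, R_{n-1} + 2\dim E_{n+r}$. Every subspace of $H_n$
of dimension at least $\phi_n(r)$ contains a solution, of dimension at least
$r$, to any given $n$-task. To see this, first pass to a subspace of dimension
$2d$, where $d = \dim E_{n+r}$, which is orthogonal to $aR_{n-1}H$. Let
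$v_1, \ldots, v_{2d}$ be orthonormal eigenvectors of the compression of $a$ to
this subspace, with eigenvalues $\mu_1 \leq \cdots \leq \mu_{2d}$. For each
$j \leq d$ choose a unit vector $v$ in the span of $v_j$ and $v_{d+j}$ with
$\langle av, v\rangle = \mu_d$. The compression of $a$ to the span of these $d$
vectors is scalar. Finally, identify this span with $E_{n+r}$ and use Lemma
\ref{LINK}(b).

Let $D_n(0) = 1$, and obtain $D_n(j+1)$ by applying $\phi_n$ to $D_n(j)$ a
total of $n$ times. Thus a subspace of dimension at least $D_n(j+1)$ contains a
simultaneous solution, of dimension at least $D_n(j)$, to any $n$ given
$n$-tasks. Set $\dim H_n = D_n(n)$. Call a sequence of subspaces
$W_n \subseteq H_n$ {\it large} if, for each $j$, $\dim W_n \geq D_n(j)$ for
almost all $n$.

Let $\Tc_n$ be a countable set of $n$-tasks which is dense among the $n$-tasks
with $Y$ of each given length, and take $S_\alpha(n)$ as above. We construct
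large sequences $(W^\alpha_n)$, $\alpha < \omega_1$, such that
\begin{enumerate}
\item[(i)] if $\alpha < \beta$, then $W^\beta_n \subseteq W^\alpha_n$ for
almost all $n$;
\item[(ii)] $W^{\alpha+1}_n$ solves every task in $S_\alpha(n)$, for almost all
$n$.
\end{enumerate}
Start with $W^0_n = H_n$. The previous paragraph gives the successor step. At a
limit $\alpha$, choose $\alpha_k \uparrow \alpha$ and $n_1 < n_2 < \cdots$ such
that $W^{\alpha_k}_n \subseteq W^{\alpha_{k-1}}_n$ and
$\dim W^{\alpha_k}_n \geq D_n(k)$ for $n \geq n_k$. Put
$W^\alpha_n = W^{\alpha_k}_n$ for $n_k \leq n < n_{k+1}$, and
$W^\alpha_n = H_n$ for $n < n_1$.

Let $\Uc$ be a P-point, let $p^\beta_n$ be the projection onto $W^\beta_n$, and
let $p^\beta_X = \sum_{n \in X} p^\beta_n$. Any finitely many of the
projections $p^\beta_X$, with $\beta < \omega_1$ and $X \in \Uc$, have a common
nonzero fixed vector. So there is a pure state $f$ which takes the value $1$ on
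all of them. It annihilates the compact operators, since $f(R_n) = 0$ for all
$n$.

Let $a \in \Bc(H)$ be self-adjoint and let $\Mx$ be a masa. Let $Y_n$ be the
finite family of those components in $H_n$ of atoms of $\Mx$ whose squared norm
exceeds $2^{-n}$. Approximate each entry of $(R_naR_n, Y_n)$ to within $2^{-n}$
by a task $\tau_n \in \Tc_n$. For some $\alpha$ we have
$\tau_n \in S_\alpha(n)$ for almost all $n$. Hence for every $\beta > \alpha$
there is a bounded real sequence $(\lambda_n)$ such that, for almost all $n$,
$$\|p^\beta_n aR_{n-1}\| \leq 2^{-n}, \qquad
\|p^\beta_n ap^\beta_n - \lambda_np^\beta_n\| \leq 2^{-n}, \qquad
\sup_i \|p^\beta_ne_i\|^2 \leq 4 \cdot 2^{-n}.$$
The first two estimates show that
\begin{equation}\label{SCAL}
p^\beta_X ap^\beta_X - \sum_{n \in X} \lambda_np^\beta_n
\quad \mbox{is compact for every } X,
\end{equation}
and consequently $f(a) = \lim_\Uc \lambda_n$. The third shows that
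$\sup_i\|p^\beta_Xe_i\|^2 \leq 1/2$ for some cofinite $X$.

Now suppose that $f$ is multiplicative on $\Mx$. By Lemma \ref{KILL}(a),
$f(z) = 0$, so we can define $q_k$ by (\ref{QK}). Choose one $\beta$ for which
(\ref{SCAL}) holds for all the operators $a = 1 - q_k$. The corresponding
sequences $(\lambda_n)$ all tend to zero along $\Uc$. Since $\Uc$ is a P-point,
they all tend to zero in the ordinary sense on a single $X \in \Uc$. Then
$p^\beta_X(1-q_k)p^\beta_X$ is compact for every $k$, and hence so is
$(q_k - q_{k+1})p^\beta_X$. Lemma \ref{KILL}(b) gives $f(q_1) = 0$, a
contradiction.
\end{proof}

In large dimensions no hypothesis is needed. Club filters will dispose of all
summands in (\ref{FORM}) below any fixed size, and a counting argument will
take the place of the dominating number. Recall that $\beth_\omega$ is the
supremum of $\beth_0 = \aleph_0$, $\beth_1 = 2^{\beth_0}$,
$\beth_2 = 2^{\beth_1}, \ldots$

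\begin{theo}\label{ZFC}
If $\dim H \geq \beth_\omega$, then some pure state on $\Bc(H)$ avoids every
masa.
\end{theo}

\begin{proof}
Let $\kappa = \beth_\omega$ and $\kappa_n = (\beth_{n+1})^+$ for $n \geq 1$.
The $\kappa_n$ are regular, exceed $\cf^+$, and increase to $\kappa$, and
$\prod_n \kappa_n = \kappa^{\aleph_0} = 2^\kappa$. Let
$T = \{(n,\delta) : n \geq 1,\ \delta < \kappa_n\}$. By Lemma \ref{UP} we may
take $H = \bigoplus_{t \in T} H_t$, where $H_t = E_n$ for $t = (n,\delta)$. For
such $t$ we write $\Pc_t$ for $\Pc_n$, regarded as a set of projections onto
subspaces of $H_t$. Let $Q_t$ be the projection onto $H_t$ and let
$Q_C = \sum_{t \in C} Q_t$ for $C \subseteq T$.

Call $C \subseteq T$ {\it $k$-thick} if $\{\delta : (n,\delta) \in C\}$
contains a club subset of $\kappa_n$ for every $n \geq k$, and {\it thick} if
it is $k$-thick for some $k$. An intersection of at most $\cf^+$ many $k$-thick
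sets is $k$-thick. We will also use the following fact.
\begin{enumerate}
\item[($*$)] If $\sim$ is a symmetric relation on $T$ under which each point is
related to at most $\theta$ points, where $\theta < \kappa$, then some thick
set contains no two distinct related points.
\end{enumerate}
Indeed, suppose that $\kappa_n > \theta$. Fewer than $\kappa_n$ points
$(n,\delta)$ are related to a point $(m,\gamma)$ with $m < n$. By regularity,
there is a club of $\delta < \kappa_n$ such that $\gamma < \delta$ and
$(n,\gamma) \sim (n,\gamma')$ imply $\gamma' < \delta$. Remove the former
points from this club, and take the union over all such $n$.

Let $\Kc$ be the set of projections $\sum_{t \in C} p_t$, where $C$ is thick
and $p_t \in \Pc_t$. We call $C$ the {\it support} of this projection. By Lemma
\ref{LINK}(a), $F(\Kc)$ is nonempty. Every $f \in F(\Kc)$ satisfies
$f(Q_C) = 1$ for all thick $C$. We establish two further properties of these
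states.

\smallskip
{\it Claim 1. Let $f \in F(\Kc)$, let $a \geq 0$ satisfy $f(a) = 0$, let $C$ be
thick, and let $k \geq 1$. Then there is $t \in C$ such that for all
$p_1, \ldots, p_k \in \Pc_t$ some unit vector $\xi \in H_t$ satisfies}
$$\langle a\xi, \xi\rangle + \sum_{j=1}^k \|\xi - p_j\xi\|^2 < \frac{1}{k}.$$

If not, choose $p_{t,1}, \ldots, p_{t,k}$ witnessing failure for each
$t \in C$. Let $P_j = \sum_{t \in C} p_{t,j} \in \Kc$ and
$a' = a + \sum_j (1 - P_j)$. Then $f(a') = 0$, while $Q_ta'Q_t \geq Q_t/k$ for
$t \in C$. For each $t$ there are only countably many $t'$ with
$Q_{t'}a'Q_t \neq 0$. So by ($*$) there is a thick $C' \subseteq C$ such that
$Q_{C'}a'Q_{C'}$ is block diagonal. Then
$f(a') = f(Q_{C'}a'Q_{C'}) \geq 1/k$, a contradiction.

\smallskip
For a masa $\Mx$ in the form (\ref{FORM}), let $r_i$ be the projection onto the
$i$th summand and let $z_k = \sum\{r_i : \theta_i \geq \kappa_k\}$.

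\smallskip
{\it Claim 2. If $f \in F(\Kc)$ is multiplicative on $\Mx$, then $f(z_k) = 1$
for every $k$.}

\smallskip
Write $t \sim t'$ if $r_iQ_t \neq 0$ and $r_iQ_{t'} \neq 0$ for some $i$ with
$\theta_i < \kappa_k$. For each $t$ only countably many $i$ satisfy
$r_iQ_t \neq 0$. For each $i$ with $\theta_i < \kappa_k$ at most $\kappa_k$
many $t$ do so, because $\dim r_iH \leq \kappa_k$. By ($*$) there is a thick
set $C$ such that, whenever $\theta_i < \kappa_k$, we have $r_iQ_t \neq 0$ for
at most one $t \in C$. In particular $r_iQ_C$ has finite rank for these $i$, so
$f(1 - z - z_k) = 0$ by Lemma \ref{KILL}(b). Next, for each $t \in C$ apply
Lemma \ref{LINK}(b) to the components of the atoms in $H_t$. Each atom has a
nonzero component for at most one $t \in C$, so we obtain $P \in \Kc$ with
$\|Pe_i\|^2 \leq 1/2$ for every atom. Thus $f(z) = 0$ by Lemma \ref{KILL}(a),
and the claim follows.

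\smallskip
A masa is determined by at most $\kappa$ cardinals $\theta_i \leq \kappa$
together with a unitary, so we can list the masas as $\Mx_\alpha$,
$\alpha < 2^\kappa$. As in Theorem \ref{DOM}, it is enough to choose
projections $b_\alpha$ so that the faces
$F_\alpha = F(\Kc \cup \{b_\beta : \beta < \alpha\})$ are nonempty and every
state in $F_{\alpha+1}$ avoids $\Mx_\alpha$. At stage $\alpha$ we may assume
that some $f \in F_\alpha$ is multiplicative on $\Mx_\alpha$. Put
$q_k' = z_kq_k$, with $q_k$ as in (\ref{QK}), and
$\Delta_k = q_k' - q_{k+1}'$. Then $q_k' \downarrow 0$, and $f(q_k') = 1$ by
Claim 2.

Let $u_\gamma$ be the unitary which reverses the sign of the $\gamma$th
coordinate on the summands with $\gamma < \theta_i$, and is the identity on the
others. If $\omega \leq \gamma < \kappa_k$, then $u_\gamma$ and $\sigma_\gamma$
commute with $\Delta_k$ and restrict to anticommuting self-adjoint unitaries on
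its range. For a sequence $x = (x_k)$ with $\omega \leq x_k < \kappa_k$, define
$$b_x = \sum_k \Delta_k\,\frac{1 + u_{x_k}}{2}, \qquad
\sigma_x = \sum_k \Delta_k\,\sigma_{x_k} \in \Mx_\alpha.$$
Then $b_x$ is a projection, $b_x\sigma_xb_x = 0$, and
$b_x \leq q_1' = \sigma_x^2$. A state with the value $1$ on $b_x$ therefore has
the value $0$ on $\sigma_x$ and the value $1$ on $\sigma_x^2$, so it avoids
$\Mx_\alpha$. It remains to find $x$ such that $F_\alpha \cap F(\{b_x\})$ is
nonempty, for then we can take $b_\alpha = b_x$.

There is a set $X$ of $2^\kappa$ such sequences, any two of which agree at only
finitely many places: for each $y \in \prod_n \kappa_n$, let $x_k$ be a code for
$(y_1, \ldots, y_k)$. Suppose that no $x \in X$ works. Then for each $x \in X$
there are a finite set $B \subseteq \{b_\beta : \beta < \alpha\}$, an integer
$k$, and projections $P^x_1, \ldots, P^x_k \in \Kc$ with $k$-thick supports
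such that
\begin{equation}\label{BAD}
\sum_{b \in B}(1-b) + \sum_{j=1}^k (1 - P^x_j) + (1 - b_x) \geq \frac{1}{k}.
\end{equation}
There are fewer than $2^\kappa$ pairs $(B,k)$, and $\cf < 2^\kappa$. So one
pair serves for all $x$ in a set $X' \subseteq X$ of size $\cf^+$. The
intersection $C$ of the supports of all the $P^x_j$ with $x \in X'$ is thick.

For each $l \geq 1$, apply Claim 1 to $f$, $C$, $k$ and
$a = \sum_{b \in B}(1-b) + (1 - q_l')$, obtaining $t_l \in C$. Any vector is
fixed by all but countably many of the $u_\gamma$. Hence there is a countable
set $\Gamma$ such that, for $\gamma \notin \Gamma$, the unitary $u_\gamma$ fixes
every vector in every $H_{t_l}$. Let $x \in X'$ and $l \geq 1$. By the choice of
$t_l$, some unit vector $\xi \in H_{t_l}$ satisfies
$$\sum_{b \in B}\|\xi - b\xi\|^2 + \sum_{j=1}^k \|\xi - P^x_j\xi\|^2
+ \|\xi - q_l'\xi\|^2 < \frac{1}{k}.$$
If $x_m \notin \Gamma$ for all $m \geq l$, then
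$q_l'\xi = \sum_{m \geq l}\Delta_m\xi$ lies in the range of $b_x$. In that case
$\|\xi - b_x\xi\| \leq \|\xi - q_l'\xi\|$, contradicting (\ref{BAD}). Thus
$x_m \in \Gamma$ for infinitely many $m$.

The graphs of the members of $X'$ therefore meet the countable set
$\Nb \times \Gamma$ in infinite sets. These sets are pairwise almost disjoint,
and hence distinct. This is impossible, because $|X'| > \cf$.
\end{proof}

We close with two results which limit what can be done in the separable case.
The first shows that one cannot exclude the continuous masas by any set of
conditions $f(p) = 1$ that still admits infinitely many orthogonally supported
states.

\begin{prop}\label{FACE}
Let $H$ be separable and let $\Qc$ be a set of projections. Suppose that there
are mutually orthogonal projections $r_m$ and states $f_m \in F(\Qc)$ with
$f_m(r_m) = 1$ for all $m \in \Nb$. Then some pure state in $F(\Qc)$ is pure on
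a continuous masa.
\end{prop}

\begin{proof}
Discarding every other term, we may assume that $1 - \sum r_m$ has infinite
rank. List the dyadic subintervals of $[0,1]$ as $I_m$, and let $\rho_j$ be the
Rademacher function which alternates in sign on intervals of length $2^{-j}$.
Choose disjoint infinite sets $J_m$ of even integers such that
$2^{-j} < |I_m|$ for $j \in J_m$. The functions
$|I_m|^{-1/2}1_{I_m}\rho_j$ ($m \in \Nb$, $j \in J_m$), together with the
$\rho_j$ for odd $j$, are orthonormal. So we can identify $H$ with $L^2[0,1]$
in such a way that $r_mH$ lies in the closed span of
$\{1_{I_m}\rho_j : j \in J_m\}$ for every $m$. By Khintchine's inequality, a
unit vector $\xi$ in this span satisfies $\int|\xi|^4 \leq 3/|I_m|$. Hence, by
the Cauchy-Schwarz inequality, for every measurable $A \subseteq [0,1]$,
$$f_m(1_A) \leq \|r_m1_Ar_m\| \leq \big(3|A \cap I_m|/|I_m|\big)^{1/2}.$$

Fix a pure state $\chi$ on $L^\infty[0,1]$. If $\chi(1_A) = 0$, then the
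complement of $A$ has positive measure, so $\inf_m f_m(1_A) = 0$ by the
Lebesgue density theorem. Such sets $A$ are closed under finite unions. By
compactness, the face of states in $F(\Qc)$ which vanish on all of these $1_A$
is nonempty. Any pure state in it restricts to $\chi$.
\end{proof}

Koszmider's state is an arbitrary extreme point of a face $F(\Qc)$, where $\Qc$
consists of block diagonal projections. As he observes in the closing remarks
of \cite{Ko}, this face contains a state supported on any given infinite set of
blocks. So Proposition \ref{FACE} applies, and his construction can produce a
state which is pure on a continuous masa.

The second result concerns abelian subalgebras which are not maximal. Under the
continuum hypothesis, Akemann and Weaver \cite{AW2} found singular pure states
which are {\it classically normal}, meaning normal on every von Neumann
subalgebra on which they are multiplicative. Theorem \ref{DOM} cannot be
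strengthened in this way. The {\it filter dichotomy} states that for every
filter $\Fc$ on $\Nb$ containing the cofinite sets there is a finite-to-one map
$h: \Nb \to \Nb$ such that $h(\Fc) = \{Y : h^{-1}(Y) \in \Fc\}$ is either the
cofinite filter or an ultrafilter. It holds in the Miller model, where also
$\df = \cf$ \cite{BL, Bl}.

\begin{prop}\label{FD}
Assume the filter dichotomy and let $H$ be separable. Then every pure state on
$\Bc(H)$ is multiplicative on the von Neumann algebra generated by some
sequence of orthogonal finite rank projections with sum $1$. In particular, no
singular pure state is classically normal.
\end{prop}

\begin{proof}
This is clear for vector states, so suppose that $f$ annihilates the compact
operators. Fix an orthonormal basis, let $P_X$ be the diagonal projection
corresponding to $X \subseteq \Nb$, and apply the dichotomy to
$\Fc = \{X : f(P_X) = 1\}$. If $h(\Fc)$ were the cofinite filter, then we would
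have $f(P_{h^{-1}(Y)}) > 0$ for every infinite $Y$. This is impossible, because
there are uncountably many almost disjoint infinite sets. So $h(\Fc)$ is a
nonprincipal ultrafilter, and $f$ is multiplicative, but not normal, on the von
Neumann algebra generated by the projections $P_{h^{-1}(n)}$.
\end{proof}

The consistency of the first conclusion of Proposition \ref{FD} was conjectured
by Farah (\cite[p.\ 336]{F}; see also \cite{Ko}).

Both of our separable constructions work by finding a single projection which
lies, modulo compact operators, below each term of a decreasing sequence. Pure
states for which this can always be done within the projections of value $1$
are noncommutative analogues of P-points \cite{Bi, G}, and Bice \cite{Bi} showed
that consistently there are no singular ones. A proof in ZFC for separable $H$,
if there is one, will presumably need a different idea.

\bigskip
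\begin{thebibliography}{aaaaaaaa}

\bibitem{AW1}
C.\ Akemann and N.\ Weaver, Not all pure states on $\Bc(H)$ are
diagonalizable, arXiv:math/0606168; published as $\Bc(H)$ has a pure state that
is not multiplicative on any masa, {\it Proc.\ Nat.\ Acad.\ Sci.\ USA \bf 105}
(2008), 5313-5314.

\bibitem{AW2}
{---------}, Classically normal pure states, {\it Positivity \bf 11} (2007),
617-625.

\bibitem{A}
J.\ Anderson, A conjecture concerning the pure states of $\Bc(H)$ and a related
theorem, in {\it Topics in Modern Operator Theory}, pp.\ 27-43, Birkh\"auser,
1981.

\bibitem{Bi}
T.\ Bice, Filters in C*-algebras, {\it Canad.\ J.\ Math.\ \bf 65} (2013),
485-509.

\bibitem{Bl}
A.\ Blass, Combinatorial cardinal characteristics of the continuum, in
{\it Handbook of Set Theory}, pp.\ 395-489, Springer, 2010.

\bibitem{BL}
A.\ Blass and C.\ Laflamme, Consistency results about filters and the number of
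inequivalent growth types, {\it J.\ Symbolic Logic \bf 54} (1989), 50-56.

\bibitem{F}
I.\ Farah, {\it Combinatorial Set Theory of C*-algebras}, Springer, 2019.

\bibitem{G}
M.\ Gould, An infinite transitivity theorem, arXiv:2512.07549.

\bibitem{KS}
R.\ V.\ Kadison and I.\ M.\ Singer, Extensions of pure states,
{\it Amer.\ J.\ Math.\ \bf 81} (1959), 383-400.

\bibitem{Ke}
J.\ Ketonen, On the existence of P-points in the Stone-\v{C}ech
compactification of integers, {\it Fund.\ Math.\ \bf 92} (1976), 91-94.

\bibitem{Ko}
P.\ Koszmider, A non-diagonalizable pure state,
{\it Proc.\ Nat.\ Acad.\ Sci.\ USA \bf 117} (2020); arXiv:2002.05230.

\bibitem{Ma}
D.\ Maharam, On homogeneous measure algebras,
{\it Proc.\ Nat.\ Acad.\ Sci.\ USA \bf 28} (1942), 108-111.

\bibitem{MSS}
A.\ W.\ Marcus, D.\ A.\ Spielman, and N.\ Srivastava, Interlacing families II:
mixed characteristic polynomials and the Kadison-Singer problem,
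{\it Ann.\ of Math.\ \bf 182} (2015), 327-350.

\bibitem{R}
W.\ Rudin, {\it Functional Analysis}, second edition, McGraw-Hill, 1991.

\bibitem{S}
I.\ B.\ Smythe, A local Ramsey theory for block sequences,
{\it Trans.\ Amer.\ Math.\ Soc.\ \bf 370} (2018); arXiv:1609.09016.

\bibitem{W}
N.\ Weaver, {\it Forcing for Mathematicians}, World Scientific, 2014.

\end{thebibliography}
\end{document}
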